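\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QA}{\mathcal{Q}_{\mathrm A}}
\newcommand{\QB}{\mathcal{Q}_{\mathrm B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quasi-convex mappings and the Roper--Suffridge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999, Roper and Suffridge introduced the quasi-convex mappings of types A and B
and conjectured that the two families coincide. We prove that they coincide only in
dimension one: the unit ball of every complex Banach space of higher dimension carries
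a mapping of type B which is not starlike. On the Euclidean ball, on the polydisk, and
on all $\ell^p$-balls of $\C^n$ with $p>1$ and $n\geq2$, a mapping of type B need not
even be injective. We also show that the growth theorem for convex mappings fails for
type B by a power of the distance to the boundary.
\end{abstract}
\maketitle

\section{Introduction}

Convex mappings are much more rigid in several complex variables than in one.
Suffridge \cite{Suffridge-subordination} proved that a normalized convex mapping of the
polydisk is a product of convex functions of one variable, and that the $\ell^1$-ball
admits only the identity. On the Euclidean ball there are sharp growth theorems
\cite{FitzGerald-Thomas}, but examples are hard to construct \cite{Roper-Suffridge-95}.
This has led to larger families, defined by inequalities which are equivalent to
convexity in the unit disk $\D$.

Two such inequalities are classical. The first is due to Study, and the second to
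Sheil-Small \cite{Sheil-Small} and Suffridge \cite{Suffridge-remarks}.

\begin{known}\label{th:disk}
Let $F$ be locally univalent on $\D$, with $F(0)=0$ and $F'(0)=1$. Each of the
following conditions holds if and only if $F$ is univalent with convex image:
$$\re\Big(1+\frac{\alpha F''(\alpha)}{F'(\alpha)}\Big)>0,\qquad \alpha\in\D;$$
$$\re\Big(\frac{2\alpha F'(\alpha)}{F(\alpha)-F(\beta)}
-\frac{\alpha+\beta}{\alpha-\beta}\Big)>0,\qquad \alpha,\beta\in\D.$$
\end{known}

Roper and Suffridge \cite{Roper-Suffridge-99} carried both conditions to higher
dimensions. Let $\B$ be the open unit ball of a complex Banach space $X$, and put
$$T(z)=\{\ell_z\in X^*:\ \|\ell_z\|=1,\ \ell_z(z)=\|z\|\},\qquad z\neq0.$$
Let $f:\B\to X$ be locally biholomorphic and normalized by $f(0)=0$ and
$Df(0)=\mathrm{Id}$. It is called \emph{quasi-convex of type A} if
\begin{equation}\label{type-A}
\re\bigg(\frac{2\alpha}{\ell_u\big(Df(\alpha u)^{-1}(f(\alpha u)-f(\beta u))\big)}
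-\frac{\alpha+\beta}{\alpha-\beta}\bigg)>0
\end{equation}
whenever $\|u\|=1$, $\ell_u\in T(u)$ and $\alpha,\beta\in\D$, the expression being
extended by continuity to $\alpha=\beta$. It is called \emph{quasi-convex of type B} if
\begin{equation}\label{type-B}
\re\,\ell_z\Big(Df(z)^{-1}\big(D^2f(z)(z,z)+Df(z)z\big)\Big)>0
\end{equation}
whenever $z\in\B\setminus\{0\}$ and $\ell_z\in T(z)$. We denote these families by
$\QA(\B)$ and $\QB(\B)$.

The first family is well understood, by the work of Roper and Suffridge in $\C^n$ and
of Zhang and Liu \cite{Zhang-Liu} in Banach spaces; see also
\cite[Chapter 6]{Graham-Kohr}.

\begin{known}\label{th:type-A}
Every normalized convex mapping of $\B$ belongs to $\QA(\B)$, and
$\QA(\B)\subset\QB(\B)$. Every $f\in\QA(\B)$ is biholomorphic and starlike, and
\begin{equation}\label{growth}
\frac{\|z\|}{1+\|z\|}\leq\|f(z)\|\leq\frac{\|z\|}{1-\|z\|},\qquad z\in\B.
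\end{equation}
\end{known}

Condition (\ref{type-B}) involves a single point and is much easier to verify than
(\ref{type-A}). Roper and Suffridge stated their expectation, already in the abstract of
\cite{Roper-Suffridge-99}, that nothing is lost by using it:

\smallskip
\textit{The quasi-convex mappings of type A and of type B form the same family.}
\smallskip

Type B has since become a standard substitute for convexity in coefficient problems; see
\cite{Liu-Wu-Yang,Hamada-Kohr-Kohr} and the recent papers \cite{Majumder,Sokol}.
Several of these results concern mappings of the form $f(z)=\Theta(z)z$ with $\Theta$
scalar, for which the conjecture is true (Example \ref{ex:radial}). As far as we know,
no mapping separating the two families has been found, and it has not been decided
whether (\ref{type-B}) implies starlikeness or injectivity.

Our first main result settles the conjecture for all norms and all dimensions.

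\begin{theorem}\label{main-starlike}
Let $X$ be a complex Banach space with $\dim X\geq2$. Then $\QB(\B)$ contains a
biholomorphic mapping which is neither starlike nor of type A. Consequently,
$\QA(\B)=\QB(\B)$ if and only if $\dim X=1$.
\end{theorem}

On the classical domains the gap between the two families is much wider. Let $\B_p^n$
denote the unit ball of the $\ell^p$-norm on $\C^n$. Thus $\B_2^n$ is the Euclidean ball
and $\B_\infty^n$ is the polydisk.

\begin{theorem}\label{main-injective}
Let $n\geq2$ and $1<p\leq\infty$. Then $\QB(\B_p^n)$ contains a polynomial mapping
which is not injective on $\B_p^n$.
\end{theorem}

In other words, Study's condition ceases to be a univalence criterion in several
variables. When $\QB$ is treated as a family of biholomorphic mappings, injectivity is
therefore an additional hypothesis. Even under that hypothesis, the upper estimate in
(\ref{growth}) does not extend to type B, not even in order of magnitude.

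\begin{theorem}\label{main-growth}
For every $n\geq2$ there is a biholomorphic mapping $f\in\QB(\B_2^n)$ such that
$$\max_{\|z\|=r}\|f(z)\|\geq\frac{r}{30\,(1-r^2)^{\sqrt5/2}},\qquad 0<r<1.$$
In particular, the homogeneous terms $D^mf(0)(z^m)/m!$ are not uniformly bounded on
$\B_2^n$.
\end{theorem}

Condition (\ref{type-B}) says that a certain vector field $h_f$ belongs to the
Carath\'eodory family of $\B$. We start from a field with a pole at the boundary and add
a perturbation which is too small to destroy the positivity of the real part. Near the
pole, such a perturbation can nevertheless change the mapping by a large amount. With one
pole we move an end of the image off the lines through the origin. With two poles we
widen two ends until they overlap. The shapes of our mappings are variants of familiar
ones: the radial mappings mentioned above, the shears of \cite{Roper-Suffridge-99}, and
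the triangular extensions of \cite{Roper-Suffridge-95}.

\vskip10pt

Sect.~2 fixes notation and records some elementary properties of $h_f$. Sect.~3 contains
the radial example and the auxiliary estimates. Theorems \ref{main-starlike},
\ref{main-injective} and \ref{main-growth} are proved in Sects.~4, 5 and 6,
respectively.

\section{Preliminaries}

We write $Rf(z)=Df(z)z$ for the radial derivative, and $\vartheta=\zeta\,d/d\zeta$ for
its one-variable form. Then $R^2f(z)=D^2f(z)(z,z)+Df(z)z$. For a locally biholomorphic
mapping $f:\B\to X$, normalized or not, define
$$h_f(z)=Df(z)^{-1}R^2f(z).$$
Clearly $h_f(0)=0$, and $h_f$ is unchanged when $f$ is followed by an invertible affine
mapping. Condition (\ref{type-B}) reads $\re\ell_z(h_f(z))>0$. The fields with this
property form the Carath\'eodory family used in
\cite{Suffridge-Banach,Pfaltzgraff}.

Let $h=h_f=(h_1,\dots,h_n)$. The norming functionals of the $\ell^p$-norms give the
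following explicit forms of (\ref{type-B}). On $\B_p^n$ with $1<p<\infty$, it is
\begin{equation}\label{B-p}
\re\sum_{j:\,z_j\neq0}|z_j|^p\,\frac{h_j(z)}{z_j}>0,\qquad z\neq0.
\end{equation}
On the polydisk, it is
\begin{equation}\label{B-infty}
\re\frac{h_j(z)}{z_j}>0\qquad\text{whenever }|z_j|=\|z\|>0.
\end{equation}

\begin{lemma}\label{lem:product}
Let $1<p\leq\infty$, $n\geq2$ and $f\in\QB(\B_p^2)$. Then
$z\mapsto(f(z_1,z_2),z_3,\dots,z_n)$ belongs to $\QB(\B_p^n)$.
\end{lemma}
\begin{proof}
The associated field is $(h_f(z_1,z_2),z_3,\dots,z_n)$. It satisfies (\ref{B-p}) or
(\ref{B-infty}) because $h_f$ does.
\end{proof}

A normalized biholomorphic mapping $f$ is \emph{starlike} if $tf(\B)\subset f(\B)$ for
$0\leq t\leq1$. We need only the following known necessary condition
\cite{Suffridge-Banach,Roper-Suffridge-99}, and we include its short proof.

\begin{lemma}\label{lem:necessary}
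If $f$ is starlike or of type A, then
$$\re\ell_z\big(Df(z)^{-1}f(z)\big)\geq0,\qquad z\in\B\setminus\{0\},\quad \ell_z\in T(z).$$
\end{lemma}
\begin{proof}
For type A, take $u=z/\|z\|$, $\alpha=\|z\|$ and $\beta=0$ in (\ref{type-A}). If $f$ is
starlike, the Schwarz lemma gives $\|f^{-1}(tf(z))\|\leq\|z\|$ for $0<t<1$. Hence
$$\re\ell_z\big(z-f^{-1}(tf(z))\big)\geq0.$$
Divide by $1-t$ and let $t\to1^-$.
\end{proof}

\section{Examples and Lemmas}

We begin with a case in which the conjecture holds.

\begin{example}\label{ex:radial}
Let $f(z)=\Theta(z)z$ be normalized and locally biholomorphic on $\B$, where $\Theta$ is
scalar. Then $f$ is of type A if and only if it is of type B.
\end{example}
\begin{proof}
For $\|u\|=1$ write $f(\zeta u)=F_u(\zeta)u$. Then $Df(\zeta u)u=F_u'(\zeta)u$. Thus
(\ref{type-B}) and (\ref{type-A}) are the two conditions of Theorem \ref{th:disk} for
the functions $F_u$.
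\end{proof}

From now on, we use the following functions on $\D$:
$$\phi(\zeta)=\log\frac1{1-\zeta},\qquad w(\zeta)=\frac{\zeta}{1-\zeta},\qquad
\Theta(\zeta)=\frac{\phi(\zeta)}{\zeta},\qquad \tau(\zeta)=(1-\zeta)\Theta(\zeta).$$
They satisfy $\vartheta\phi=w$, $\vartheta w=w(1+w)$, $\phi=\tau w$ and
\begin{equation}\label{real-part}
\re(1+w)=\frac12+\frac{1-|\zeta|^2}{2|1-\zeta|^2}.
\end{equation}
We also introduce the operator
$$\Lambda=\vartheta^2-(1+w)\vartheta
=\zeta^2\Big(\frac{d^2}{d\zeta^2}-\frac1{1-\zeta}\,\frac{d}{d\zeta}\Big).$$

\begin{lemma}\label{lem:phi}
On $\D$ we have $\re\Theta>1/2$, $|\tau|\leq2$ and $|\tau-1|\leq3|\zeta|$. Moreover,
with $b=1-\zeta$,
\begin{equation}\label{Lambda}
\Lambda\phi=0,\qquad \Lambda b=\zeta w,\qquad \Lambda(b^2)=4\zeta^2,\qquad
\Lambda(b^2\phi)=4\zeta^2(\phi-1).
\end{equation}
\end{lemma}
\begin{proof}
We have $\Theta(\zeta)=\int_0^1(1-t\zeta)^{-1}dt$, which gives the first inequality. The
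second follows from $|1-\zeta|\leq|1-t\zeta|+(1-t)\leq2|1-t\zeta|$. The third then
follows from the Schwarz lemma, since $\tau(0)=1$. The identities are obtained by
differentiation.
\end{proof}

The next lemma provides the factor that widens an end of the image.

\begin{lemma}\label{lem:g}
Fix $0<\kappa<1$ and an integer $N\geq1$, and let
$$g(\zeta)=1+\eps\,\zeta^N(1-\zeta)^{-\kappa}.$$
For all small $\eps>0$, the function $g$ has no zeros in $\D$, and the functions
$$m=\frac{g-1}{g},\qquad s=\frac{\vartheta g}{g},\qquad \sigma=\frac{\Lambda g}{g}$$
satisfy
\begin{equation}\label{m-bound}
|m|\leq\min\big\{1,\ 2\eps|\zeta|^N|1-\zeta|^{-\kappa}\big\},
\end{equation}
\begin{equation}\label{s-bound}
|s|\leq\frac{C|m|}{|1-\zeta|},\qquad
|\sigma|\leq\frac{\kappa^2+C|1-\zeta|}{|1-\zeta|^2}\,|m|.
\end{equation}
Here $C$ depends only on $N$ and $\kappa$.
\end{lemma}
\begin{proof}
Since $|\arg(1-\zeta)^{-\kappa}|<\kappa\pi/2$, there is $\delta>0$, independent of
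$\eps$, such that $\re(g-1)>0$ when $|1-\zeta|<\delta$. At these points
$|g|\geq\max\{1,|g-1|\}$. At the remaining points $|g-1|\leq\eps\delta^{-\kappa}\leq1/2$
for small $\eps$. In both cases $|g|\geq\max\{1/2,|g-1|\}$, which proves
(\ref{m-bound}).

From $\vartheta(g-1)=(N+\kappa w)(g-1)$ we obtain
$$s=m\,(N+\kappa w),\qquad \sigma=m\big((N+\kappa w)^2-N(1+w)\big).$$
Now (\ref{s-bound}) follows from $|w|\leq|1-\zeta|^{-1}$ and $|1-\zeta|\leq2$.
\end{proof}

To treat an arbitrary norm, we select a boundary point at which the ball is curved in
some direction.

\begin{lemma}\label{lem:point}
If $\dim X\geq2$, there are $u,v\in X$ and $\ell\in X^*$ such that
$$\|u\|=\|\ell\|=\ell(u)=1,\qquad \ell(v)=0,\qquad
\|u+tv\|\geq\sqrt{1+t^2}\quad(t\in\mathbb R).$$
\end{lemma}
\begin{proof}
Take a two-dimensional subspace $Y$ with an inner product. Scale the associated norm
$|\cdot|$ so that its maximum on $Y\cap\overline{\B}$ is $1$, and let $u$ be a point
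where this maximum is attained. Then $\|u\|=|u|=1$, and $|y|\leq\|y\|$ on $Y$. Let $\ell$
be a Hahn--Banach extension of $\langle\,\cdot\,,u\rangle$, and let $v\in Y$ be
orthogonal to $u$ with $|v|=1$.
\end{proof}

The last lemma shows that a failure of injectivity is not caused by boundary
singularities.

\begin{lemma}\label{lem:polynomial}
Let $\dim X<\infty$. If $\QB(\B)$ contains a mapping which is not injective, then it
contains a polynomial mapping which is not injective on $\B$.
\end{lemma}
\begin{proof}
Let $f\in\QB(\B)$ be non-injective. Choose $r<1$ so that $f_r(z)=f(rz)/r$ takes the same
value at two distinct points of $\B$. The mapping $f_r$ is locally biholomorphic near
$\overline{\B}$, and $h_{f_r}(z)=h_f(rz)/r$. Hence $\re\ell_u(h_{f_r}(u))$ has a
positive minimum on the compact set of pairs $(u,\ell_u)$ with $\|u\|=1$ and
$\ell_u\in T(u)$.

The Taylor polynomials of $f_r$ converge to it, together with all derivatives, uniformly
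on $\overline{\B}$. Let $F$ be one of sufficiently high degree. Then $F$ is normalized
and locally biholomorphic near $\overline{\B}$, and $\re\ell_u(h_F(u))>0$ for all the
above pairs. By the inverse function theorem, $F$ takes the repeated value of $f_r$ near
each of the two points, so it is not injective.

Finally, $\overline{\zeta}\ell_u\in T(\zeta u)$ when $|\zeta|=1$. Thus the holomorphic
function $\ell_u(h_F(\zeta u))/\zeta$ has positive real part on the unit circle, and
therefore on $\D$. This shows that $F\in\QB(\B)$.
\end{proof}

\section{Starlikeness}

We perturb a radial mapping in a direction tangent to the ball at its singular point.

\begin{proof}[Proof of Theorem \ref{main-starlike}]
Take $u,v,\ell$ from Lemma \ref{lem:point}, and put
$$\eps=\frac1{8\|v\|},\qquad \psi(\zeta)=\phi(\zeta)-\zeta+\frac{\zeta^2}{2}.$$
Then $\psi(0)=\psi'(0)=0$ and $\psi=\phi+\frac12(1-\zeta)^2-\frac12$. By (\ref{Lambda}),
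$\Lambda\psi=2\zeta^2$. Define the normalized mapping
$$f(z)=\Theta(\zeta)\,z+\eps\,\psi(\zeta)\,v,\qquad \zeta=\ell(z),\quad z\in\B.$$

Since $\ell(f(z))=\phi(\zeta)$ and $\phi$ is injective, $f(z)$ determines $\zeta$. It
then determines $z$, because $\Theta\neq0$. Furthermore,
$$Df(z)x=\Theta\,x+\ell(x)\big(\Theta'z+\eps\psi'v\big).$$
This rank-one perturbation of $\Theta\,\mathrm{Id}$ is invertible, because
$\Theta+\zeta\Theta'=\phi'\neq0$. Hence $f$ is biholomorphic.

We next compute $h_f$. We have
$$Df(z)v=\Theta v,\qquad Df(z)z=\phi'z+\eps(\vartheta\psi)v,\qquad
R^2f(z)=(1+w)\phi'z+\eps(\vartheta^2\psi)v.$$
Therefore $R^2f(z)-(1+w)Df(z)z=\eps(\Lambda\psi)v$, that is,
$$h_f(z)=(1+w)z+\frac{2\eps\zeta^2}{\Theta}\,v.$$
By (\ref{real-part}), Lemma \ref{lem:phi} and $|\zeta|\leq\|z\|$,
$$\re\ell_z(h_f(z))\geq\frac12\|z\|-4\eps\|v\|\,\|z\|^2=\frac12\|z\|\big(1-\|z\|\big)>0$$
for $z\neq0$. Thus $f\in\QB(\B)$.

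In the same way, $\tau\phi'=\Theta$ gives
$f(z)-\tau Df(z)z=\eps(\psi-\tau\vartheta\psi)v$. Consequently,
\begin{equation}\label{starlike-field}
Df(z)^{-1}f(z)=\tau z+\frac{\eps\eta}{\Theta}\,v,\qquad
\eta(\zeta)=-\zeta+\frac{\zeta^2}{2}+(1-\zeta)^2\phi(\zeta).
\end{equation}
Observe that $\eta(r)\to-1/2$ as $r\to1^-$.

For $0<t\leq1$ let $\delta=\|u+tv\|-1$. Lemma \ref{lem:point} gives
$t^2/3\leq\delta\leq t\|v\|$. Set
$$r=\frac1{1+2\delta},\qquad z=r(u+tv).$$
Then $z\in\B$, $\ell(z)=r$ and $1-r\leq2\delta$. For any $\ell_z\in T(z)$,
$$1+\delta=\re\ell_z(u+tv)\leq1+t\re\ell_z(v),$$
so that $\re\ell_z(v)\geq\delta/t\geq\sqrt{\delta/3}$. If $t$ is small, then
$\eta(r)\leq-1/4$, and (\ref{starlike-field}) yields
$$\re\ell_z\big(Df(z)^{-1}f(z)\big)\leq2\delta\,\Theta(r)
-\frac{\eps}{4\Theta(r)}\sqrt{\frac{\delta}{3}}.$$
As $t\to0^+$, we have $\delta\to0$ and $\Theta(r)\sim\log(1/\delta)$. Hence the right
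side is negative for small $t$. By Lemma \ref{lem:necessary}, $f$ is neither starlike nor
of type A.

When $\dim X=1$, the two families coincide by Theorem \ref{th:disk}.
\end{proof}

\section{Injectivity}

We construct non-injective mappings in two variables, separately for $p<\infty$ and for
$p=\infty$.

\subsection{The Case $1<p<\infty$}
The mapping below has two ends, at $(1,0)$ and at $(0,1)$. The lower bound on $\kappa$
makes them overlap, and the upper bound preserves (\ref{type-B}). On the Euclidean ball
one may take $N=2$ and $\kappa=2/3$.

\begin{theorem}\label{th:p-ball}
Let $1<p<\infty$. Fix an integer $N\geq p$ and a number $\kappa$ with
$$\frac1p<\kappa<\frac1{\sqrt p},$$
and let $g$ be as in Lemma \ref{lem:g}. For all small $\eps>0$, the mapping
$$f(z_1,z_2)=\big(\phi(z_1)g(z_2),\ \phi(z_2)g(z_1)\big)$$
belongs to $\QB(\B_p^2)$ and is not injective.
\end{theorem}

\begin{proof}
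It is clear that $f$ is normalized. In this proof, a subscript $j$ on one of the
functions $\phi,w,\tau,g,m,s,\sigma$ means evaluation at $z_j$. The letter $C$ denotes
constants which depend only on $p$, $N$ and $\kappa$.

\smallskip
\emph{Step 1: the Jacobian.} Interchanging $z_1$ and $z_2$ interchanges the components
of $f$. In Steps 1--3 we may therefore assume that $|z_2|\leq|z_1|$. Put
$$a=|1-z_1|,\qquad y=|z_2|^p.$$
Then $a\leq2$, $|z_2|\leq2^{-1/p}$, and
\begin{equation}\label{y-bound}
y<1-|z_1|^p\leq p\,(1-|z_1|)\leq pa.
\end{equation}
Since $N\geq p$, Lemmas \ref{lem:phi} and \ref{lem:g} give
\begin{equation}\label{second-variable}
|s_2|+|\sigma_2|\leq C\eps y,\qquad |\tau_2|\leq1+Ca^{1/p},
\end{equation}
\begin{equation}\label{first-variable}
|s_1|\leq\frac{C|m_1|}{a},\qquad |\sigma_1|\leq\frac{\kappa^2+Ca}{a^2}\,|m_1|,\qquad
|m_1|\leq1.
\end{equation}
A direct calculation shows that
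$$\det Df(z)=\phi'(z_1)\phi'(z_2)\,g_1g_2\,\Delta,\qquad \Delta=1-\tau_1\tau_2s_1s_2.$$
By the preceding estimates, $|\Delta-1|\leq C\eps y/a\leq C\eps$. Thus
$|\Delta|\geq1/2$ for small $\eps$, and $f$ is locally biholomorphic.

\smallskip
\emph{Step 2: the field $h_f$.} We look for it in the form
$$h_f(z)=\big(z_1(1+w_1+k_1),\ z_2(1+w_2+k_2)\big).$$
Because $\vartheta\phi=w$ and $\vartheta^2\phi=(1+w)w$, the first component of the
equation $Df\,h_f=R^2f$ is
$$k_1w_1g_2+k_2\phi_1(\vartheta g)(z_2)
=2w_1(\vartheta g)(z_2)+\phi_1(\Lambda g)(z_2).$$
The second component is symmetric to it. As $\phi=\tau w$, both hold if $k_1,k_2$ solve
\begin{equation}\label{system}
\begin{aligned}
k_1+\tau_1s_2k_2&=2s_2+\tau_1\sigma_2,\\
k_2+\tau_2s_1k_1&=2s_1+\tau_2\sigma_1.
\end{aligned}
\end{equation}
The determinant of this system is $\Delta$, and
$$\Delta\,k_1=2s_2+\tau_1\sigma_2-\tau_1s_2\,(2s_1+\tau_2\sigma_1).$$
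It follows from (\ref{second-variable}) and (\ref{first-variable}) that
$$|k_1|\leq\frac{C\eps y}{a^2}.$$
Inserting this in the second equation of (\ref{system}) and using (\ref{y-bound}), we get
$$|k_2|\leq2|s_1|+|\tau_2||\sigma_1|+2|s_1||k_1|
\leq\frac{|m_1|}{a^2}\big(\kappa^2+Ca^{1/p}+C\eps\big).$$
Let $\theta=1/(p\kappa)$, so that $0<\theta<1$. By (\ref{m-bound}),
$$|m_1|\,a^{1/p}\leq|m_1|^{\theta}a^{1/p}\leq(2\eps)^{\theta}.$$
We conclude that
\begin{equation}\label{error}
|z_1|^p|k_1|+|z_2|^p|k_2|\leq\frac{y}{a^2}\big(\kappa^2|m_1|+C\eps^{\theta}\big).
\end{equation}

\smallskip
\emph{Step 3: positivity.} Let $z\neq0$, and denote the left side of (\ref{B-p}) by $S$.
From (\ref{y-bound}) we have
$$\frac{1-|z_1|^2}{2}\geq|z_1|\,(1-|z_1|)\geq\frac{|z_1|\,y}{p}.$$
Together with (\ref{real-part}) and (\ref{error}), this gives
\begin{equation}\label{S-bound}
S\geq\frac12\|z\|^p
+\frac{y}{a^2}\Big(\frac{|z_1|^{p+1}}{p}-\kappa^2|m_1|-C\eps^{\theta}\Big).
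\end{equation}
Since $p\kappa^2<1$, we can fix $\rho\in(0,1)$ with $\rho^{p+1}>p\kappa^2$.

If $|z_1|\geq\rho$, the bracket in (\ref{S-bound}) is at least
$\rho^{p+1}/p-\kappa^2-C\eps^\theta$, which is positive for small $\eps$. If
$|z_1|<\rho$, then $a>1-\rho$ and $|m_1|\leq C\eps$, so that
$S\geq(\frac12-C\eps^\theta)\|z\|^p$. Thus, for small $\eps$, we have $S>0$ for all
$z\neq0$, and $f\in\QB(\B_p^2)$.

\smallskip
\emph{Step 4: two points with the same image.} Fix such an $\eps$. The function
$\gamma=\phi/g$ is continuous on $[0,1)$, positive on $(0,1)$, and zero at $0$. For
$0<x<1$ put $t_x=(1-x)^{1/p}$. As $x\to1^-$,
$$\gamma(t_x)\sim(1-x)^{1/p},\qquad
\gamma(x)\sim\frac1{\eps}\,(1-x)^{\kappa}\log\frac1{1-x}.$$
Since $\kappa>1/p$, we can choose $x$ with $t_x<x$ and $\gamma(x)<\gamma(t_x)$. There is
then $t\in(0,t_x)$ with $\gamma(t)=\gamma(x)$.

The points $(x,t)$ and $(t,x)$ are distinct. They lie in $\B_p^2$, because
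$x^p+t^p<x+(1-x)=1$. Finally, $\phi(x)g(t)=\phi(t)g(x)$ implies $f(x,t)=f(t,x)$.
\end{proof}

\subsection{The Polydisk}
On the bidisk the slices $\{z_1=\mathrm{const}\}$ do not shrink as $z_1\to1$, so one end
is enough.

\begin{theorem}\label{th:polydisk}
The family $\QB(\B_\infty^2)$ contains a mapping which is not injective.
\end{theorem}

\begin{proof}
Let $\Phi(\zeta)=(1+\frac9{10}\zeta)^3$. This function is not injective on $\D$: the
points $\frac12e^{\pm i\pi/3}$ lie at distance $\sqrt3/2<9/10$ from $1$ and have the same
cube. On the other hand, $|\arg\Phi'|\leq\theta_0$ on $\D$, where
$\theta_0=2\arcsin\frac9{10}\in(\pi/2,\pi)$. Hence
\begin{equation}\label{sector}
|1+\lambda\Phi'(\zeta)|\geq\sin\theta_0>0,\qquad \lambda\geq0,\quad \zeta\in\D.
\end{equation}

Write $b=1-z_1$, $\phi_1=\phi(z_1)$ and $w_1=w(z_1)$. Define
$$\chi(z)=\phi_1\Phi(z_2)-2b\,z_2\Phi'(z_2)-\tfrac14b^2\phi_1\,z_2^2\Phi''(z_2),$$
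$$F(z)=(F_1,F_2)=\big(\phi_1,\ z_2+\eps\chi(z)\big),\qquad \eps>0.$$
Below, $O(\cdot)$ is uniform on the bidisk and in $\eps$.

The function $b\phi_1$ is bounded. Also, $\phi_1=\lambda+O(1)$ with
$\lambda=\max\{\re\phi_1,0\}$. Therefore
$$\frac{\partial F_2}{\partial z_2}=1+\eps\lambda\Phi'(z_2)+O(\eps).$$
By (\ref{sector}), $|\partial F_2/\partial z_2|\geq\frac12\sin\theta_0$ for small
$\eps$. Since $DF$ is triangular, $F$ is locally biholomorphic.

Consider the operator
$$L=R^2-w_1\frac{\partial}{\partial z_1}-z_2\frac{\partial}{\partial z_2}.$$
On a product $A(z_1)\Psi(z_2)$ it acts by
$$L(A\Psi)=(\Lambda A)\,\Psi+2(\vartheta A)\,z_2\Psi'+A\,z_2^2\Psi''.$$
In particular, $LF_1=0$ and $LF_2=\eps L\chi$. Applying (\ref{Lambda}) to the three
terms of $\chi$, we find that
\begin{align*}
L\chi&=\big(2w_1z_2\Phi'+\phi_1z_2^2\Phi''\big)-2z_1w_1z_2\Phi'
-z_1^2\phi_1z_2^2\Phi''+O(1)\\
&=2z_1z_2\Phi'+(1-z_1^2)\phi_1z_2^2\Phi''+O(1).
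\end{align*}
Thus $L\chi$ is bounded. Since $R^2F=DF\cdot(w_1,z_2)+LF$, we obtain
$$h_F(z)=\big(w_1,\ z_2+k(z)\big),\qquad
k=\frac{\eps\,L\chi}{\partial F_2/\partial z_2}.$$
For small $\eps$ we have $|k|\leq1/2$, and $k(0)=0$ because $h_F(0)=0$. The Schwarz lemma
gives $|k(z)|\leq\frac12\|z\|$. As $\re(w_1/z_1)>1/2$, the field $h_F$ satisfies
(\ref{B-infty}). Hence $f=DF(0)^{-1}(F-F(0))$ belongs to $\QB(\B_\infty^2)$.

Fix such an $\eps$. As $x\to1^-$, the functions $F_2(x,\cdot)/(\eps\phi(x))$ converge
uniformly on $\D$ to the non-constant, non-injective function $\Phi$. By Hurwitz's
theorem, $F_2(x,\cdot)$ is not injective when $x$ is close to $1$. Since $F_1$ does not
depend on $z_2$, neither $F$ nor $f$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-injective}]
Theorems \ref{th:p-ball} and \ref{th:polydisk} give non-injective mappings for $n=2$.
Lemma \ref{lem:product} extends them to every $n\geq2$, and Lemma \ref{lem:polynomial}
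replaces them by polynomial mappings.
\end{proof}

\section{Growth Theorem}

We now widen the end of the half-plane mapping $w$, which is extremal in (\ref{growth}).

\begin{proof}[Proof of Theorem \ref{main-growth}]
By Lemma \ref{lem:product}, it suffices to consider $n=2$. Let $\kappa=(1+\sqrt5)/2$, so
that $\kappa^2-\kappa=1$. Write $w=w(z_1)$ and define
$$f(z)=\big(w,\ z_2\,g(z_1)\big),\qquad g=\Big(1+\frac w8\Big)^{\kappa}.$$
Since $\re w>-1/2$, the function $g$ is holomorphic and has no zeros. Hence $f$ is
normalized and biholomorphic.

From $\vartheta^2w=(1+2w)\vartheta w$ and $R^2(z_2g)=z_2(\vartheta+1)^2g$, we get
$$h_f(z)=\big(z_1(1+2w),\ z_2\,q\big),\qquad
q=\frac{(\vartheta+1)^2g-(1+2w)\vartheta g}{g}.$$
Put $Y=w(1+w)/(8+w)$. Then $\vartheta g=\kappa Yg$ and $\vartheta Y=(1+2w)Y-Y^2$, and
therefore
$$q=1+2\kappa Y+(\kappa^2-\kappa)Y^2=1+2\kappa Y+Y^2.$$
As $|z_1|^2\re(1+2w)=|w|^2(1-|z_1|^2)$, it follows that
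\begin{equation}\label{growth-field}
\re\langle h_f(z),z\rangle=|w|^2\big(1-\|z\|^2\big)+|z_2|^2\big(|w|^2+\re q\big).
\end{equation}

We claim that $|w|^2+\re q>0$. With $t=\re Y$, we have $\re Y^2+|Y|^2=2t^2$. Thus
$$|w|^2+\re q=1+2\kappa t+2t^2+\big(|w|^2-|Y|^2\big),$$
where
$$|w|^2-|Y|^2=\frac{|w|^2\,(63+14\re w)}{|8+w|^2}\geq\frac{56|w|^2}{|8+w|^2}.$$
If $|w|\leq1$, then $|t|\leq2/7$, and $1+2\kappa t\geq1-4\kappa/7>0$. If $|w|\geq1$,
then
$$|w|^2-|Y|^2\geq\frac{56}{81},\qquad
1+2\kappa t+2t^2\geq1-\frac{\kappa^2}{2}>-\frac13.$$
The claim holds in both cases. By (\ref{growth-field}), $f\in\QB(\B_2^2)$.

The point $z=(r^2,\,r\sqrt{1-r^2})$ has norm $r$. At this point
$$1+\frac w8\geq\frac{1+w}{8}=\frac1{8(1-r^2)}.$$
Since $8^{\kappa}<30$ and $\kappa-\frac12=\sqrt5/2$, we obtain
$$\|f(z)\|\geq|z_2\,g(z_1)|\geq\frac{r}{30\,(1-r^2)^{\sqrt5/2}}.$$
A uniform bound for the homogeneous terms would imply $\|f(z)\|=O((1-\|z\|)^{-1})$. This
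is impossible, because $\sqrt5/2>1$.
\end{proof}

The conjecture of Roper and Suffridge is now decided on every Banach ball. Our examples
do not decide the lower estimate in (\ref{growth}), and they show the failure of
injectivity only on the balls $\B_p^n$ with $p>1$.

\smallskip
\noindent\textbf{Open questions.}
Does every $f\in\QB(\B)$ satisfy $\|f(z)\|\geq\|z\|/(1+\|z\|)$? Is there a Banach space
of dimension at least two, for instance $\C^2$ with the $\ell^1$-norm, on whose unit ball
all quasi-convex mappings of type B are injective?

\end{document}
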